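\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hs}{\bar H}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\gen}{\operatorname{genus}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{The Helfrich problem for large genus and small volume.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the infimum of the Canham-Helfrich energy among closed embedded surfaces of genus $g$, given area and enclosed volume $v$ in the limit $v\to0$.
For positive spontaneous curvature the result is uniform in $g$. It is an explicit function of $gv/|\log v|$ with three regimes, and the optimal surfaces converge to a double sphere.
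For negative spontaneous curvature and free genus the infimum is approached by a stack of an explicit number of double spheres.
We also show that the energy is lower-semicontinuous along any sequence of closed immersions whose genus times its $L^1$-distance to the limit tends to zero. This condition is optimal.
The main arguments are a tilt estimate independent of the topology and a capacity inequality for the distance between neighbouring sheets.
\end{abstract}
\textbf{Keywords.} Canham-Helfrich energy, large genus, lower-semicontinuity, oriented varifolds, homogenisation\\
\textbf{MSC.} 49J45, 49Q10, 49Q20, 53A05, 35B27

\section{Introduction}
\label{sec:1}

The Helfrich energy of a closed oriented smooth immersion $f:\Sigma\to\R^3$ is
\begin{equation}
 W_{H_0}(f):=\int_\Sigma(\Hs-H_0)^2\,d\mu .
\end{equation}
Here $\mu$ is the area measure and $\Hs=\dv_\Sigma\nu$ is the sum of the principal curvatures with respect to the unit normal $\nu$. Embedded surfaces carry the outer normal, so that the unit sphere has $\Hs=2$ and $W_0=16\pi$. The number $H_0\in\R$ is the spontaneous curvature. According to Canham \cite{Canham} and Helfrich \cite{Helfrich}, a lipid vesicle minimises this energy for given area, enclosed volume and genus.

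For $H_0=0$ the problem is well understood. Building on Simon's method \cite{Simon}, minimisers of every genus were obtained in \cite{Schygulla,KMR,MS2,KMcG}. Their degeneration to a double sphere at small volume is studied for fixed genus in \cite{Schygulla,KuwertLi,SSW}. For unconstrained minimisers of large genus see \cite{KLS,HH}.

If $H_0\neq0$, the energy is not lower-semicontinuous under varifold convergence, as the surfaces of Gro\ss e-Brauckmann \cite{GB} show. Eichmann \cite{Eichmann} recovered lower-semicontinuity for minimising sequences of fixed genus, and Mondino and Scharrer \cite{MS1} did so for spheres. Further results under an $L^2$-bound on the second fundamental form are due to Brazda, Lussardi and Stefanelli \cite{BLS} and to Scharrer \cite{Scharrer}. Embedded minimisers below an energy threshold are found in \cite{RS,Scharrer}. Scharrer also gave compact counterexamples to lower-semicontinuity, in which two sheets are joined by a growing number of necks.

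All these positive results require a bound on the genus or on the second fundamental form. On the other hand, the geometry of the counterexamples occurs in nature: the nuclear envelope is a thin double sphere with thousands of pores \cite{Noguchi}, and similar vesicles form from polymer membranes \cite{Haluska}. It is therefore natural to ask how much genus it takes to destroy lower-semicontinuity, and whether the Helfrich problem itself selects such surfaces. We answer both questions.

Let us fix $a_0>0$ and put for $g\in\N_0$, $v>0$
\begin{equation}
 E_g(v):=\inf\left\{W_{H_0}(\Sigma):\begin{array}{l}\Sigma\subset\R^3\mbox{ smooth, closed, connected, embedded,}\\ \gen(\Sigma)=g,\ Area(\Sigma)=a_0,\ Vol(\Sigma)=v\end{array}\right\}.
\end{equation}
For $H_0>0$ and $v<1$ we also define
\begin{equation}
 y(g,v):=\frac{8\pi\,g\,v}{H_0\,a_0^2\,|\log v|},\qquad
 \Phi(y):=\begin{cases}1-\sqrt{32y/27},&0\le y\le\frac23,\\ (1-y)^2,&\frac23\le y\le1,\\ 0,&1\le y\le\infty.\end{cases}
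\end{equation}
Our main result is as follows (the terminology is explained in section \ref{sec:2}):

\begin{theorem}
\label{1_1}
Let $H_0>0$. Then
\begin{equation*}
 \lim_{v\searrow0}\ \sup_{g\in\N_0}\left|E_g(v)-32\pi-H_0^2a_0\,\Phi(y(g,v))\right|=0 .
\end{equation*}
Furthermore let $v_k\to0$, let $g_k$ be arbitrary and let $\Sigma_k$ be admissible for $E_{g_k}(v_k)$ with $W_{H_0}(\Sigma_k)-E_{g_k}(v_k)\to0$. Then after translations $\Sigma_k$ converges as a varifold to a round sphere of multiplicity two.
\end{theorem}

The limit varifold has energy $32\pi+H_0^2a_0$. Hence lower-semicontinuity holds along these almost minimising sequences if and only if $y(g_k,v_k)\to0$.

The three regimes correspond to three optimal constructions. For $y<\frac23$ the double sphere splits into two phases: a fraction $\sqrt{3y/2}$ of it is perforated and holds almost all the volume, and on the rest the sheets almost touch. For $\frac23\le y<1$ the whole sphere is perforated. For $y\ge1$ there are enough necks to compensate the spontaneous curvature completely. In particular, surfaces which minimise among all topologies up to $o(1)$ have genus at least
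$(1-o(1))H_0a_0^2|\log v|/(8\pi v)$.

If the genus is free, we can treat both signs of $H_0$:

\begin{theorem}
\label{1_2}
For every $H_0\in\R$
\begin{equation*}
 \lim_{v\searrow0}\ \inf_{g\in\N_0}E_g(v)=\begin{cases}32\pi,&H_0\ge0,\\[1mm] \displaystyle\min_{m\in\N}\Big(32\pi m+\frac{H_0^2a_0}{m}\Big),&H_0\le0.\end{cases}
\end{equation*}
\end{theorem}

The second value is approached by $2m$ concentric spheres. Our last theorem concerns arbitrary sequences of immersions. The genus of a disconnected surface is the sum of the genera of its components.

\begin{theorem}
\label{1_3}
Let $f_k$ be closed oriented smooth immersions of genus $g_k$, not necessarily connected, which lie in a fixed ball and satisfy $Area(f_k)+W_0(f_k)\le\Lambda$. Assume that the corresponding oriented varifolds $V_k$ converge to $V$. Let $\chi_k,\chi$ be the winding numbers and
$\kappa:=\limsup_{k}g_k\|\chi_k-\chi\|_{L^1(\R^3)}$. Then
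\begin{equation}
\label{eq:1_4}
 \limsup_{k\to\infty}\Big|\int\Hs\,dV_k-\int\Hs\,dV\Big|\le C(\Lambda)\,\kappa^{1/3}.
\end{equation}
In particular $\kappa=0$ implies $W_{H_0}(V)\le\liminf_kW_{H_0}(f_k)$ for all $H_0\in\R$.

The exponent $\frac13$ is optimal, and for every $H_0\ne0$ lower-semicontinuity fails for some sequences with arbitrarily small $\kappa>0$.
\end{theorem}

Bounded genus implies $\kappa=0$. So the lower-semicontinuity estimate of \cite[Thm. 1.1]{Eichmann} is a special case, and it needs neither minimality nor regularity of the limit. We do not discuss whether $E_g(v)$ is attained, and for $H_0<0$ we do not determine its dependence on $g$.

The main work lies in the lower bound of Theorem \ref{1_1}, where the necks may have any size, shape and position and the limit may have any even multiplicity. We use a quadratic form of Tartar \cite{Tartar} to bound the oscillation of the tangent planes independently of the genus. This confines the folds of the surface to a small set. An Euler characteristic count then gives the sharp bound for the capacity of the holes. Finally a version of Picone's inequality bounds the mean curvature of two neighbouring sheets by this capacity. The role of the capacity is the same as in the theory of perforated domains by Cioranescu and Murat \cite{CM}.

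Section \ref{sec:2} contains the compactness results and the tilt estimate. In section \ref{sec:3} we prove \eqref{eq:1_4}. The Picone inequality is derived in section \ref{sec:4} and the lower bounds in section \ref{sec:5}. In section \ref{sec:6} we construct comparison surfaces and complete the proofs. The cited results are stated in Appendix \ref{sec:A}.

\section{Compactness and tilt estimate}
\label{sec:2}

We regard an oriented integral varifold as a Radon measure on $\R^3\times S^2$ of the form
\begin{equation*}
 V(\varphi)=\int_M\theta_+(x)\varphi(x,\nu(x))+\theta_-(x)\varphi(x,-\nu(x))\,d\mathcal H^2(x),
\end{equation*}
where $M$ is rectifiable with unit normal $\nu$ and $\theta_\pm\in\N_0$, see \cite{Hutchinson}. Its mass is $\mu=(\theta_++\theta_-)\mathcal H^2\lfloor M$. We write $P(x)$ for the orthogonal projection onto the tangent plane, $H$ for the mean curvature vector of $\mu$, and $\Hs(x,\nu):=-H(x)\cdot\nu$. Then
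\begin{equation}
\label{eq:2_1}
 W_{H_0}(V):=\int|H+H_0\nu|^2\,dV=\int|H|^2d\mu-2H_0\int\Hs\,dV+H_0^2\mu(\R^3).
\end{equation}
If $V$ has compact support and its current has no boundary, the winding number is the compactly supported function $\chi\in BV(\R^3,\Z)$ with
\begin{equation}
\label{eq:2_2}
 \int X\cdot\nu\,dV=\int\chi\dv X\,dx\qquad\mbox{for all }X\in C^1(\R^3,\R^3).
\end{equation}
For an embedded surface it is the indicator function of the enclosed set.

Let $V_k$ be induced by closed immersions in a fixed ball with $Area+W_0\le\Lambda$. By \cite[Thm. 3.1]{Hutchinson} a subsequence converges to an oriented integral varifold $V$. The areas converge, $H_k\mu_k\to H\mu$ weakly, and $\int|H|^2d\mu$ is lower-semicontinuous. Furthermore $\chi_k\to\chi$ in $L^1$ by compactness in $BV$. The second fundamental forms satisfy, by the Gauss-Bonnet theorem,
\begin{equation}
\label{eq:2_3}
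 \int|A_k|^2d\mu_k\le\Lambda+8\pi g_k .
\end{equation}

\begin{lemma}
\label{2_1}
Let $\Sigma_k=\partial\Omega_k$ be connected embedded surfaces of area $a_0$ with bounded Helfrich energy and $v_k:=|\Omega_k|\to0$. After translations a subsequence converges to a varifold $\mu$ of mass $a_0$ and even multiplicity $2m(x)$, and
\begin{equation}
\label{eq:2_4}
 \liminf_{k\to\infty}W_{H_0}(\Sigma_k)\ge\int|H|^2d\mu\ge32\pi\operatorname{ess\,sup}m .
\end{equation}
If $\int|H|^2d\mu=32\pi$, then $\mu$ is a round sphere of multiplicity two.
\end{lemma}
\begin{proof}
We have $W_0\le2W_{H_0}+2H_0^2a_0$, so the diameters are bounded by \cite[Lemma 1.1]{Simon}. The limit has $\chi=0$, hence $\theta_+=\theta_-$. Therefore $(H_k+H_0\nu_k)\mu_k\to H\mu$ weakly, which gives the first inequality. The rest is Theorem \ref{A_1} applied to the integral varifold $\mu/2$.
\end{proof}

The next lemma replaces the $L^2$-bound on the second fundamental form. Its proof uses that $2|T|^2-(\operatorname{tr}T)^2$ is nonnegative on the Fourier modes of divergence free symmetric tensors, an observation of Tartar \cite{Tartar}.

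\begin{lemma}
\label{2_2}
Let $\mu$ be an integral $2$-varifold in $\R^3$ with compact support and $\mu(\R^3)+\int|H|^2d\mu\le\Lambda$. Then for $0<r\le\frac12$
\begin{equation*}
 \iint_{|x-z|<r}|P(x)-P(z)|^2\,d\mu(x)\,d\mu(z)\le C(\Lambda)\,r^3|\log r| .
\end{equation*}
\end{lemma}
\begin{proof}
Let $k(x)=\exp(-|x|^2/r^2)$, so that $\hat k>0$, and let $T:=P\mu$. Since $\frac12|P(x)-P(z)|^2=2-P(x):P(z)$, Plancherel's theorem gives
\begin{equation*}
 I:=\frac12\iint k(x-z)|P(x)-P(z)|^2d\mu\,d\mu=\frac1{(2\pi)^3}\int\hat k\,\big(2|\hat\mu|^2-|\hat T|^2\big)\,d\xi .
\end{equation*}
Put $\tau:=\xi\cdot\hat T\xi/|\xi|^2$. The block of $\hat T$ on $\xi^\perp$ has trace $2\hat\mu-\tau$. Hence
$|\hat T|^2\ge\frac12|2\hat\mu-\tau|^2\ge2|\hat\mu|^2-2\operatorname{Re}(\tau\overline{\hat\mu})$.
Let $\varphi$ be the Newton potential with $\Delta\varphi=k$. Then $D^2\varphi$ has Fourier transform $\hat k\,\xi\otimes\xi/|\xi|^2$, and the first variation formula yields
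\begin{equation*}
 I\le2\iint P(x):D^2\varphi(x-z)\,d\mu\,d\mu=-2\iint H(x)\cdot\nabla\varphi(x-z)\,d\mu\,d\mu .
\end{equation*}
Now $|\nabla\varphi(x)|\le Cr^3/(r^2+|x|^2)$ and $\mu(B_s(x))\le Cs^2$ by Theorem \ref{A_1}. Thus $I\le Cr^3|\log r|\int|H|\,d\mu$.
\end{proof}

\section{Total mean curvature and lower-semicontinuity}
\label{sec:3}

In this section we prove \eqref{eq:1_4}. The idea is to choose a scale on which most balls contain little curvature. In such a ball the mean curvature is, up to a small error, a second derivative of the winding number. We write $\nabla'$ and $\Delta'$ for derivatives in $(x_1,x_2)$ and put $t:=(1-\nu_3^2)^{1/2}$.

\begin{lemma}
\label{3_1}
Let an oriented $C^2$-surface without boundary in $B_4$ be given, and let $\xi\in C^\infty_c(B_1)$ satisfy $\partial_3\xi=0$ on it. Then
\begin{equation}
\label{eq:3_1}
 \Big|\int\xi\Hs+\nabla'\xi\cdot\nu\,d\mu\Big|\le C\|\xi\|_{C^1}\int_{B_1}t^2|A|+t^3\,d\mu .
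\end{equation}
If the surface is a closed smooth immersion with $\int_{B_4}|A|^2d\mu\le1$, then
\begin{equation}
\label{eq:3_2}
 \int_{B_1}t^2|A|+t^3\,d\mu\le Ce^3,\qquad e^2:=\int_{B_4}t^2+\Hs^2\,d\mu .
\end{equation}
\end{lemma}
\begin{proof}
The first variation formula for the field $\xi\nu_3e_3$ reads
\begin{equation*}
 \int\nu_3^2\,(\xi\Hs+\nabla'\xi\cdot\nu)\,d\mu=\int\xi\,A(Pe_3,Pe_3)\,d\mu .
\end{equation*}
Since $|Pe_3|=t$ and $|\nabla'\xi\cdot\nu|\le|\nabla\xi|t$, this gives \eqref{eq:3_1}.

For \eqref{eq:3_2} we use the values omitted by the Gauss map, cf. \cite{White}. The Gauss image of the part in $\overline{B_3}$ is compact and has area at most $\frac12$. So there is a smooth $b:S^2\to[0,4]$ with integral $4\pi$ which is supported in $\{|\nu_3|<\frac12\}$ and vanishes on this image. Solve $\Delta_{S^2}h=1-b$. The form $*dh$ is bounded by a universal constant, and so is its derivative near $\pm e_3$. After subtracting an exact form we obtain a $1$-form $\beta$ with $|\beta|\le Ct$, for which $d(\nu^*\beta)$ is the Gauss curvature times the area form in $B_3$. For a cut-off function $\zeta\in C_c^\infty(B_3)$, the Gauss equation and Stokes' theorem give
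\begin{equation*}
 \int\zeta^2|A|^2d\mu\le\int\zeta^2\Hs^2d\mu+C\int\zeta|\nabla\zeta|\,t|A|\,d\mu .
\end{equation*}
Hence $\int_{B_2}|A|^2d\mu\le Ce^2$. The Michael-Simon inequality \cite{MichaelSimon}, applied to $t^2$ times a cut-off function, yields
$(\int_{B_1}t^4d\mu)^{1/2}\le C\int_{B_2}t^2+t|A|\,d\mu\le Ce^2$.
Now \eqref{eq:3_2} follows from the Cauchy-Schwarz inequality.
\end{proof}

\begin{lemma}
\label{3_2}
Under the assumptions of Theorem \ref{1_3} the estimate \eqref{eq:1_4} holds.
\end{lemma}
\begin{proof}
We may assume $\kappa<\infty$. Choose positive numbers $\delta_k\ge\|\chi_k-\chi\|_{L^1}$ with $\delta_k\to0$ and $\limsup(1+g_k)\delta_k=\kappa$. Put $\ell=\ell_k:=(\delta_k^2/(1+g_k))^{1/6}\to0$. Then
\begin{equation}
\label{eq:3_3}
 \ell\sqrt{1+g_k}=\delta_k\ell^{-2}=((1+g_k)\delta_k)^{1/3}.
\end{equation}
Fix a radial $\rho\in C_c^\infty(B_1)$ with integral one and define
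\begin{equation*}
 d_k(x):=\ell^{-2}\int\rho\Big(\frac{z-x}\ell\Big)\Hs\,dV_k-\ell^{-2}\int\rho\Big(\frac{z-x}\ell\Big)\Hs\,dV .
\end{equation*}
We have to estimate $\ell^{-1}\int d_k\,dx$. With $\sigma_k:=|H_k|^2\mu_k+|H|^2\mu$ we have $d_k(x)^2\le C\ell^{-2}\sigma_k(B_\ell(x))$. Hence for every Borel set $E\subset\R^3$
\begin{equation}
\label{eq:3_4}
 \ell^{-1}\int_E|d_k|\,dx\le C(|E|/\ell)^{1/2}.
\end{equation}

By Theorem \ref{A_2} and Lebesgue's theorem, $\mu$-almost every $a$ lies on an oriented $C^2$-surface $M$ with a Borel subset $M'$ such that the following holds. On $M'$ the multiplicities $\theta_\pm$ are constant, $H$ is the mean curvature vector of $M$, and for $s\to0$
\begin{equation}
\label{eq:3_5}
 (\mu+\mathcal H^2\lfloor M)(B_s(a)\setminus M')=o(s^2),\qquad\int_{B_s(a)}|P-P(a)|^2d\mu=O(s^4).
\end{equation}
Fix $\eta>0$. By Egorov's theorem this holds uniformly, with finitely many surfaces $M$, on a compact set $K\subset\spt\mu$ with $\mu(\R^3\setminus K)\le\eta$. We call $x\in\R^3$ good if $B:=B_{4\ell}(x)$ satisfies
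\begin{enumerate}
 \item[(a)] $\int_B|A_k|^2d\mu_k\le1$,
 \item[(b)] $\sigma_k(B)\le\ell^2/\eta$,
 \item[(c)] $\iint_{B\times B}|P(z)-P(z')|^2\,d(\mu_k+\mu)(z)\,d(\mu_k+\mu)(z')\le\ell^{19/4}$,
 \item[(d)] $B_\ell(x)\cap\spt\mu=\emptyset$ or $B_{2\ell}(x)\cap K\ne\emptyset$.
\end{enumerate}
By Fubini's theorem, \eqref{eq:2_3} and Lemma \ref{2_2}, conditions (a), (b), (c) fail on sets of measure at most $C\ell^3(1+g_k)$, $C\eta\ell$ and $C\ell^{5/4}|\log\ell|$. If (d) fails, then $\mu(B_{2\ell}(x)\setminus K)\ge c\ell^2$ by Theorem \ref{A_1}, so this happens on a set of measure at most $C\eta\ell$. By \eqref{eq:3_3} and \eqref{eq:3_4} the bad points contribute at most $C(\kappa^{2/3}+\eta)^{1/2}+o(1)$.

We claim that, uniformly over the good points,
\begin{equation}
\label{eq:3_6}
 |d_k(x)|\le C\ell^{-4}\|\chi_k-\chi\|_{L^1(B_\ell(x))}+o(1).
\end{equation}
If $x$ is good and $d_k(x)\ne0$, then $(\mu_k+\mu)(B)\ge c\ell^2$ by (b) and Theorem \ref{A_1}. So these points form a set of measure at most $C\ell$, and by \eqref{eq:3_6} they contribute at most $C\delta_k\ell^{-2}+o(1)$. Letting $\eta\to0$ then proves the lemma.

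It suffices to show \eqref{eq:3_6} along a subsequence of any given sequence of good points $x_k$ with $d_k(x_k)\ne0$. We rescale $B$ to $B_4$ and mark the rescaled objects with a tilde. If there is an $a_k\in K\cap B_{2\ell}(x_k)$, we rotate so that the tangent plane at $a_k$ is horizontal. Then (c), \eqref{eq:3_5} and $\mu(B)\ge c\ell^2$ give
\begin{equation}
\label{eq:3_7}
 \int_{B_4}t^2\,d(\tilde\mu_k+\tilde\mu)\le C\ell^{3/4}.
\end{equation}
Otherwise $\tilde\mu(B_1)=0$, and by (c) we achieve \eqref{eq:3_7} by making the tangent plane at a suitable point of $B$ horizontal. By (b) the rescaled mean curvatures are $O(\ell)$ in $L^2$.

Hence a subsequence of $\tilde\mu_k+\tilde\mu$ converges to a stationary integral varifold with horizontal tangent planes. In $B_3$ this consists of finitely many discs $\{x_3=z_i\}$, and the supports converge by Theorem \ref{A_1}. Let $\zeta:\R\to[0,1]$ be a cut-off function which equals $1$ near $0$ and has sufficiently small support. We define
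\begin{equation*}
 \xi(x):=\sum_i\rho(x_1,x_2,z_i)\,\zeta(x_3-z_i)\in C_c^\infty(B_1).
\end{equation*}
For large $k$ we have $\partial_3\xi=0$ and $\xi=\rho+o(1)$ on the supports. Moreover $|\Delta'\xi|\le C$ with a universal constant. Thus
\begin{equation}
\label{eq:3_8}
 \ell\,d_k(x_k)=\int\xi\Hs\,d\tilde V_k-\int\xi\Hs\,d\tilde V+o(\ell).
\end{equation}

By Lemma \ref{3_1}, the integral of $\xi\Hs+\nabla'\xi\cdot\nu$ with respect to $\tilde V_k$ is $O(\ell^{9/8})=o(\ell)$. Its integral with respect to $\tilde V$ is also $o(\ell)$. To see this we may assume that $a_k$ exists. On $\tilde M$ we have $t,|A|=O(\ell)$ and $\partial_3\xi=0$, so the integral over $\tilde M$ is $O(\ell^3)$ by \eqref{eq:3_1}. The integral with respect to $\tilde V$ differs from $\theta_+-\theta_-$ times this one only by integrals over $B_1\setminus\tilde M'$. This set has mass $o(1)$, and the integrand is $O(\ell)$ in $L^2$ by (b) and \eqref{eq:3_5}. So the difference is $o(\ell)$.

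Inserting this into \eqref{eq:3_8} and using \eqref{eq:2_2}, we obtain
\begin{equation*}
 \ell\,d_k(x_k)=-\int(\tilde\chi_k-\tilde\chi)\,\Delta'\xi\,dx+o(\ell),
\end{equation*}
which is \eqref{eq:3_6}.
\end{proof}

\section{Envelopes and Picone's inequality}
\label{sec:4}

We need differential inequalities for the sheets of a surface which remain valid across its folds. Let $\Pi:\R^3\to\R^2$ be the vertical projection. Let $\Sigma$ be a closed embedded surface for which $\Pi|_\Sigma$ is generic in the sense of Theorem \ref{A_4}, and let $Z$ be the set of its critical values.

If $U\subset\R^2$ is open, a \emph{part over $U$} is an open and closed subset $S$ of $\Sigma\cap\Pi^{-1}(U)$. Its lower and upper envelopes
\begin{equation*}
 \underline u(x):=\min\{z:(x,z)\in S\},\qquad\overline u(x):=\max\{z:(x,z)\in S\}
\end{equation*}
are smooth on $\Pi(S)\setminus Z$. For either of them we put $Tu:=\nabla u/\sqrt{1+|\nabla u|^2}$ on $\Pi(S)\setminus Z$ and $Tu:=0$ on $U\setminus\Pi(S)$. Derivatives are always taken pointwise outside $Z$. Then $\dv Tu$ is, up to sign, the mean curvature of a sheet of $\Sigma$.

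\begin{lemma}
\label{4_1}
Let $S$ be a part over $U$, and let $\varphi\ge0$ be Lipschitz with compact support in $U$. Then
\begin{equation*}
 \int\varphi\,(\dv T\underline u-\dv T\overline u)\,dx\ge\int(T\overline u-T\underline u)\cdot\nabla\varphi\,dx .
\end{equation*}
\end{lemma}
\begin{proof}
We apply the divergence theorem on the components of $U\setminus Z$. Across an arc of $Z$ the function $\underline u$ is smooth, unless the fold above this arc is the lowest point of $S$. In that case let $n$ be the unit normal of the arc pointing away from the side covered by the fold. On this side $T\underline u$ has the boundary value $n$, and on the other side $|T\underline u|\le1$. So all boundary terms are nonnegative and
$\int\varphi\dv T\underline u+T\underline u\cdot\nabla\varphi\,dx\ge0$.
Reflection gives the opposite inequality for $\overline u$.
\end{proof}

\begin{lemma}
\label{4_2}
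Let $U$ be bounded and let $S^+,S^-$ be disjoint parts over $U$, both projecting onto $U$. Let $u^+$ be the lower envelope of $S^+$ and $u^-$ the upper envelope of $S^-$, and put
\begin{equation*}
 w:=u^+-u^-,\qquad J:=Tu^+-Tu^-,\qquad h:=-\dv J .
\end{equation*}
Assume that $Z\cap\partial U=\emptyset$ and that $w$ is bounded below by a positive constant near $\partial U$. Let $\varphi$ be Lipschitz on $\overline U$, positive in $U$ and zero on $\partial U$. For $c,H_0>0$ put
\begin{equation*}
 \psi:=\min\{H_0,\ c\varphi^2/w\}\ \mbox{ where }w>0,\qquad\psi:=H_0\ \mbox{ where }w\le0 .
\end{equation*}
Then
\begin{equation*}
 \int_Uh\,\psi\,dx\le c\int_U|\nabla\varphi|^2dx .
\end{equation*}
\end{lemma}
\begin{proof}
We have $\psi=c\varphi^2/\max\{w,c\varphi^2/H_0\}$. This is a locally Lipschitz function of $(x,w)\in U\times\R$, nonincreasing in $w$. Near $\partial U$ the function $\psi$ is Lipschitz, and it vanishes on $\partial U$. Also $\nabla w$ is integrable, because $\Sigma$ has finite area. So the divergence theorem applies to $\psi J$ on the components of $U\setminus Z$.

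Above an arc of $Z$ there is only one fold, hence at most one of $u^\pm$ jumps. Suppose one does. Denote by the index $1$ the side covered by the fold and by $2$ the other side, and let $n$ be as in the previous proof. Then $w_1<w_2$, so $\psi_1\ge\psi_2\ge0$. If $u^+$ jumps, we have
\begin{equation*}
 J_1\cdot n=1-Tu^-\cdot n\ge\max\{0,J_2\cdot n\}.
\end{equation*}
If $u^-$ jumps, the same holds with $1+Tu^+\cdot n$ in the middle. Therefore $(\psi_1J_1-\psi_2J_2)\cdot n\ge0$, and
\begin{equation*}
 \int_Uh\,\psi\,dx\le\int_UJ\cdot\nabla\psi\,dx .
\end{equation*}
The map $p\mapsto p/\sqrt{1+|p|^2}$ is the gradient of a convex function and is $1$-Lipschitz. Hence $J\cdot\nabla w\ge|J|^2$. Almost everywhere on $\{\psi=H_0\}$ we have $\nabla\psi=0$, and on $\{\psi<H_0\}$
\begin{equation*}
 J\cdot\nabla\psi\le c\Big(2\frac\varphi wJ\cdot\nabla\varphi-\frac{\varphi^2}{w^2}|J|^2\Big)\le c|\nabla\varphi|^2.\qedhere
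\end{equation*}
\end{proof}

\section{Counting necks and lower bounds}
\label{sec:5}

Let $\Sigma_k=\partial\Omega_k$ have genus $g_k$ and converge to $\mu$ as in Lemma \ref{2_1}. After passing to a subsequence, $|H_k|^2\mu_k$ converges to a Radon measure $\sigma$. Put $L_k:=|\log v_k|$. We treat two cases together and define in each a set function $\mathcal F_k$ and a density $\gamma$.

\smallskip
\emph{Case (P): $H_0>0$ and $y(g_k,v_k)$ is bounded.} We fix $\omega>0$ and $\alpha,\beta\ge0$ with
\begin{equation}
\label{eq:5_1}
 F(s):=1-\big(1-\tfrac1s\big)_+^2\ge\alpha-\beta s\qquad\mbox{for all }s>0 .
\end{equation}
With $c_k:=2H_0v_k/(a_0\omega)$ we put $\gamma:=\alpha H_0^2$ and, for open $B\subset\R^3$,
\begin{equation*}
 \mathcal F_k(B):=\int_B(\Hs-H_0)^2d\mu_k+\frac{2\beta H_0^3}{c_k}|\Omega_k\cap B|+\frac{8\pi c_k}{L_k}\gen(\Sigma_k\cap B).
\end{equation*}
The genus of an open subset is the largest genus of a compact subsurface of it.

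\smallskip
\emph{Case (N): $H_0\le0$.} We put $\gamma(x):=H_0^2/m(x)$ and $\mathcal F_k(B):=\int_B(\Hs-H_0)^2d\mu_k$.

\smallskip
In both cases $\mathcal F_k$ is superadditive on disjoint open sets. So we can use the blow-up method of \cite{FM}.

\begin{lemma}
\label{5_1}
For $\mu$-almost every $a$
\begin{equation*}
 \liminf_{r\to0}\ \liminf_{k\to\infty}\frac{\mathcal F_k(B_r(a))}{\mu(B_r(a))}\ge|H(a)|^2+\gamma(a).
\end{equation*}
\end{lemma}
\begin{proof}
\emph{Step 1: Blow-up.}
Let $a$ be a Lebesgue point of $H$ at which $\mu$ has a tangent plane of multiplicity $2m$, Theorem \ref{A_2} applies, $H(a)$ is normal, and $\sigma(B_r(a))=O(r^2)$. We may assume that $a=0$ and that the tangent plane is horizontal.

We choose a sequence of pairs $(r,k)$ with $r\to0$ which realises the double limes inferior. For each $r$ we may take $k$ as large as we like. From now on $o(\cdot)$ refers to this sequence, constants may depend on $a$, and we drop the index $k$ from $\Sigma$, $\Omega$, $g$, $v$, $L$ and $c$. We can arrange that $r^{-1}\Sigma$ converges to $2m$ times the plane, that the measures $r^{-2}H_k\mu_k$, pushed forward by $x\mapsto x/r$, converge to $2mH(a)\mathcal H^2\lfloor\R^2$, and that
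\begin{equation}
\label{eq:5_2}
 \int_{B_{4r}}\Hs^2d\mu_k\le Cr^2,\qquad r\ge L^{-1/4}.
\end{equation}
These properties persist under rotations tending to the identity. By Theorem \ref{A_4} we may therefore assume that $\Pi|_\Sigma$ is generic.

Fix a small $\tau>0$. Let $D\subset\R^2$ be the open disc of radius $(1-\tau)r$ about $0$ and put
\begin{equation*}
 S:=\Sigma\cap\big(D\times(-\tau r,\tau r)\big)\subset B_r .
\end{equation*}
By Theorem \ref{A_1} the surface $\Sigma\cap B_{2r}$ lies in $\{|x_3|<\tau r/2\}$, so $S$ is a part over $D$. Let $n(x)$ be the number of points of $S$ above $x$. Theorem \ref{A_3}, applied to $r^{-1}\Sigma$ times a cut-off function, and the area formula give
\begin{equation}
\label{eq:5_3}
 |\{x\in D:n(x)\ne2m\}|=o(r^2).
\end{equation}
From now on $Z$ denotes the set of critical values of $\Pi|_S$. Sections \ref{sec:4}'s lemmas only involve these values when they are applied to subsets of $S$.

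Let $G\subset\{n=2m\}\setminus Z$ be any Borel set with $|D\setminus G|=o(r^2)$. Above $G$ the surface consists of sheets $u_1<\dots<u_{2m}$ with mean curvatures $\Hs_i$. Since $v=o(r^3)$, the top and bottom of the cylinder lie outside $\Omega$. So $\Omega$ fills the slabs between $u_{2j-1}$ and $u_{2j}$, and $\nu_3$ has the sign $(-1)^i$ on the $i$-th sheet. The rest of $S$ has area $o(r^2)$. Hence by \eqref{eq:5_2}
\begin{equation*}
 \int_G\sum_i(-1)^i\Hs_i\,dx=\int_S\Hs\nu_3\,d\mu_k+o(r^2)=-2m|D|\,H(a)\cdot e_3+o(r^2).
\end{equation*}
Now pair each even index $i$ with an odd index $i'$ in any bijective way. We have
\begin{equation*}
 (\Hs_i-H_0)^2+(\Hs_{i'}-H_0)^2=\tfrac12(\Hs_i-\Hs_{i'})^2+\tfrac12(\Hs_i+\Hs_{i'}-2H_0)^2 .
\end{equation*}
Applying the Cauchy-Schwarz inequality to the first terms, we obtain
\begin{equation}
\label{eq:5_4}
\begin{split}
 \int_S(\Hs-H_0)^2d\mu_k\ge{}&2m|D||H(a)|^2\\
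 &+\frac12\sum_{i\ \rm even}\int_G(\Hs_i+\Hs_{i'}-2H_0)^2dx-o(r^2).
\end{split}
\end{equation}

\emph{Step 2: Case (N).}
By Theorem \ref{A_2} there is a linear map $\mathsf D$ on $\R^2$ such that $R(x):=P(x)-P(a)-\mathsf D(\Pi x)$ satisfies $\int_{B_{2r}}|R|\,d\mu=o(r^3)$. By varifold convergence we may also assume $\int_{B_r}|R|\,d\mu_k=o(r^3)$, if $k$ was chosen large enough and the rotation small enough. On any sheet $u$
\begin{equation*}
 |Tu-\Pi Pe_3|\le|Tu|^3\le C|P-P(a)|^3\le C(|R|+r^3).
\end{equation*}
So on all sheets above a point $x$, the vector $Tu$ is close to the same vector $\Pi\,\mathsf D(x)e_3$. In particular the envelopes of $S$ satisfy $\int_D|T\overline u-T\underline u|\,dx=o(r^3)$.

Let $\varphi\in C_c^\infty(D,[0,1])$ equal $1$ on $(1-\tau)D$, with $|\nabla\varphi|\le C/(\tau r)$. Lemma \ref{4_1} and \eqref{eq:5_2} yield
$\int_G\varphi\,(\Hs_{2m}+\Hs_1)\,dx\ge-o(r^2)$.
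We pair $2m$ with $1$ in \eqref{eq:5_4} and discard the other pairs. Since $H_0\le0$, this gives
\begin{equation*}
 \mathcal F_k(B_r)\ge2m|D||H(a)|^2+2H_0^2(1-\tau)^2|D|-o(r^2).
\end{equation*}
As $\mu(B_r)=(2m+o(1))\pi r^2$ and $\tau$ is arbitrary, case (N) is done. In the remaining steps we consider case (P), where $g\le CL/v$.

\emph{Step 3: Covering the folds.}
We claim that, after a rotation by an angle of at most $1/L$, the set $Z$ is covered by finitely many open discs whose radii $\rho_i$ satisfy
\begin{equation}
\label{eq:5_5}
 \sum\rho_i\le CL^5,\qquad\sum\rho_i^2=o(r^2).
\end{equation}
Put $s_i:=2^{-i}L^{-5}$ for $0\le i\le I$, where $s_I\in[v^2,2v^2)$, so that $I\le CL$. For $x\in\Sigma\cap\overline{B_r}$ let $P_i(x)$ be the $\mu_k$-average of $P$ over $B_{s_i}(x)$. By Theorem \ref{A_1} this ball has mass comparable to $s_i^2$. Hence
\begin{equation*}
 |P_i(x)-P_{i+1}(x)|^2\le Cs_i^{-4}\iint_{B_{s_i}(x)\times B_{s_i}(x)}|P(z)-P(z')|^2d\mu_k\,d\mu_k .
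\end{equation*}
If $|\nu_3(x)|\le\frac12$, then $|P(x)-P(a)|\ge1$. So one of the following holds:
\begin{enumerate}
 \item[(a)] $|P_0(x)-P(a)|\ge\frac13$,
 \item[(b)] $|P_i(x)-P_{i+1}(x)|\ge\frac1{3I}$ for some $i<I$,
 \item[(c)] $|P(x)-P_I(x)|\ge\frac13$.
\end{enumerate}
We have $\int_{B_{2r}}|P-P(a)|^2d\mu_k=o(r^2)$. So there are at most $o(r^2)s_0^{-2}$ disjoint balls of radius $s_0$ centred at points with (a). By Lemma \ref{2_2} there are, for each $i$, at most $CL^3/s_i$ disjoint balls of radius $s_i$ centred at points with (b). We take maximal disjoint families and triple the radii. This covers the points with (a) or (b) by balls satisfying \eqref{eq:5_5}, because $L^3s_0=L^{-2}=o(r^2)$.

By Lemma \ref{2_2} the set $E$ of points with (c) has $\mu_k(E)\le Cv^2L$. So $\int_E|A|\,d\mu_k\le CLv^{1/2}$ by \eqref{eq:2_3}. The coarea formula gives
\begin{equation*}
 \int_{S^2}\mathcal H^1(E\cap\{\nu\cdot e=0\})\,de\le2\pi\int_E|A|\,d\mu_k .
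\end{equation*}
Hence there is a direction $e$ within distance $1/L$ of $e_3$, generic in the sense of Theorem \ref{A_4}, for which this length is at most $CL^3v^{1/2}$. So $E\cap\{\nu\cdot e=0\}$ is covered by balls whose radii have a sum of this order. All points with $\nu\cdot e=0$ satisfy $|\nu_3|\le\frac12$. We rotate $e$ to $e_3$, pass to a finite subcover and project. This proves \eqref{eq:5_5}.

\emph{Step 4: A grid.}
We divide $\R^2$ into closed squares of side $r_0:=vL^{10}$. By averaging over translations, we can place the grid so that it meets the boundary circles of the discs in at most $CL^5/r_0$ points. A square $Q$ is called \emph{regular} if $Q\subset D$, the boundary $\partial Q$ misses all discs, and $n=2m$ on $\partial Q$. A \emph{border square} is a square which is not regular but touches a regular one. Such a square either meets $\partial D$, or its boundary meets one of the circles. So the number $N_0$ of border squares satisfies
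\begin{equation}
\label{eq:5_6}
 N_0\le CL^5/r_0=C/(vL^5).
\end{equation}
Let $G_0$ be the set of points $x$ in the interior of a regular square $Q$, such that the segment through $x$ in $Q$ parallel to $e_1$ misses all discs. Then
\begin{equation}
\label{eq:5_7}
 |D\setminus G_0|=o(r^2).
\end{equation}
Indeed, the squares meeting $\partial D$ or whose boundary meets a circle have total area at most $Cr_0L^5$. The squares contained in a disc have total area at most $\pi\sum\rho_i^2$. In the other squares, the segments meeting a disc fill an area of at most $2r_0\sum\rho_i$. Every remaining point with $n(x)=2m$ lies in $G_0$, up to a null set. So \eqref{eq:5_7} follows from \eqref{eq:5_3} and \eqref{eq:5_5}.

\emph{Step 5: Counting necks.}
For a regular square $Q$, the surface $S_Q:=S\cap\Pi^{-1}(Q)$ has $2m$ boundary curves, which we number by their height. It has no closed component, since $\Sigma$ is connected. Let $b_Q$ be the number of these curves which do not bound a component of $S_Q$ that is a disc. Discs are the only components of positive Euler characteristic $\mathsf e$. Hence $\mathsf e(S_Q)\le2m-b_Q$.

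Let $U$ be a thin closed neighbourhood of the union of all regular squares. It has $b\le4N_0$ boundary curves, and $\mathsf e(U)\le b$. The surface $S_U:=S\cap\Pi^{-1}(U)$ has $2mb$ boundary curves, and near the grid lines it is a trivial $2m$-fold cover. Therefore
\begin{equation*}
 -2\gen(S_U)-2mb\le\mathsf e(S_U)=2m\,\mathsf e(U)+\sum_Q(\mathsf e(S_Q)-2m)\le2mb-\sum_Qb_Q .
\end{equation*}
For $j=1,\dots,m$ we call a regular square \emph{$j$-punctured} if neither curve $2j-1$ nor curve $2j$ bounds a disc component. Let $N_j$ be the number of these squares. Then
\begin{equation}
\label{eq:5_8}
 \sum_{j=1}^mN_j\le\frac12\sum_Qb_Q\le\gen(\Sigma\cap B_r)+8mN_0 .
\end{equation}

Suppose that $Q$ is regular and not $j$-punctured. The disc in question separates $Q\times(-\tau r,\tau r)$. Hence $S_Q$ splits into two unions of components, $S_Q^+$ containing the curves $2j,\dots,2m$ and $S_Q^-$ containing the curves $1,\dots,2j-1$. Both have an odd number of boundary curves, so by the degree modulo $2$ both project onto $Q$.

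Let $U_j$ be the interior of the union of all such squares. The splittings agree along the edges, so they define disjoint parts $S_j^\pm$ over $U_j$. Let $w_j,h_j$ be the corresponding functions of Lemma \ref{4_2}. Near $\partial U_j$ and on $G_0\cap U_j$ we have
\begin{equation}
\label{eq:5_9}
 w_j=u_{2j}-u_{2j-1},\qquad h_j=\Hs_{2j}+\Hs_{2j-1}.
\end{equation}

\emph{Step 6: Conclusion in case (P).}
Let $Y_j$ be the union of the border squares and the $j$-punctured squares. With $r_1:=v^{1/2}/L$ we put
\begin{equation*}
 \varphi_j(x):=\min\Big\{1,\frac{\log(1+\operatorname{dist}(x,Y_j)/r_0)}{\log(1+r_1/r_0)}\Big\}.
\end{equation*}
This function is positive in $U_j$ and vanishes on $\partial U_j$. It is the minimum of the corresponding functions of the single squares, each of which has Dirichlet integral at most $2\pi/\log(1+r_1/r_0)$. Note that $\log(1+r_1/r_0)=L/2-O(\log L)$ and that $c\,g/L$ is bounded. So \eqref{eq:5_2}, \eqref{eq:5_6} and \eqref{eq:5_8} give
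\begin{equation}
\label{eq:5_10}
 2c\sum_j\int|\nabla\varphi_j|^2dx\le\frac{8\pi c}L\gen(\Sigma\cap B_r)+o(r^2).
\end{equation}
Moreover $|\{\varphi_j<1\}|\le C(N_0+N_j)r_1^2\le C/L=o(r^2)$. Hence we may use
$G:=G_0\cap\bigcap_j\{\varphi_j=1\}\subset\bigcap_jU_j$ in \eqref{eq:5_4}, where we pair $2j$ with $2j-1$.

Let $\psi_j$ be the test function of Lemma \ref{4_2}. On $G$ it equals $\min\{H_0,c/w_j\}$. So by \eqref{eq:5_1}
\begin{align*}
 \tfrac12(h_j-2H_0)^2&\ge2(2H_0\psi_j-\psi_j^2)-2h_j\psi_j=2H_0^2F(H_0w_j/c)-2h_j\psi_j\\
 &\ge2\alpha H_0^2-\frac{2\beta H_0^3}c\,w_j-2h_j\psi_j .
\end{align*}
By \eqref{eq:5_9} we have $\sum_j\int_Gw_j\,dx\le|\Omega\cap B_r|$. By \eqref{eq:5_2} we have $\int_{U_j\setminus G}|h_j|\,dx=o(r^2)$, so Lemma \ref{4_2} gives
\begin{equation*}
 \int_Gh_j\psi_j\,dx\le c\int|\nabla\varphi_j|^2dx+o(r^2).
\end{equation*}
We insert these estimates and \eqref{eq:5_10} into \eqref{eq:5_4} and obtain
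\begin{equation*}
 \mathcal F_k(B_r)\ge2m|D|\big(|H(a)|^2+\alpha H_0^2\big)-o(r^2).
\end{equation*}
Letting $\tau\to0$ completes the proof.
\end{proof}

\begin{lemma}
\label{5_2}
If $H_0>0$ and $y(g_k,v_k)\to y\in[0,\infty]$, then
\begin{equation}
\label{eq:5_11}
 \liminf_{k\to\infty}W_{H_0}(\Sigma_k)\ge\int|H|^2d\mu+H_0^2a_0\Phi(y).
\end{equation}
If $H_0\le0$ and $\bar m:=\operatorname{ess\,sup}m$, then
\begin{equation}
\label{eq:5_12}
 \liminf_{k\to\infty}W_{H_0}(\Sigma_k)\ge32\pi\bar m+H_0^2a_0/\bar m .
\end{equation}
\end{lemma}
\begin{proof}
By Besicovitch's covering theorem we can exhaust $\mu$, up to arbitrarily small mass, by finitely many disjoint small balls centred at Lebesgue points of $|H|^2+\gamma$ to which Lemma \ref{5_1} applies. Superadditivity then yields
\begin{equation*}
 \liminf_{k\to\infty}\mathcal F_k(\R^3)\ge\int|H|^2+\gamma\,d\mu .
\end{equation*}
In case (N) this and \eqref{eq:2_4} give \eqref{eq:5_12}.

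Let $H_0>0$. For $y\ge1$ the claim is \eqref{eq:2_4}. For $y<1$ we are in case (P), and
\begin{equation*}
 \mathcal F_k(\R^3)=W_{H_0}(\Sigma_k)+H_0^2a_0\big(\beta\omega+2y(g_k,v_k)/\omega\big).
\end{equation*}
So \eqref{eq:5_11} holds with $\alpha-\beta\omega-2y/\omega$ in place of $\Phi(y)$. The convex envelope of $F$ equals $1-\frac4{27}s$ for $s\le3$ and $F(s)$ for $s\ge3$.

If $y\le\frac23$, we take $\alpha=1$, $\beta=\frac4{27}$ and let $\omega\to\sqrt{27y/2}$. This gives $1-\sqrt{32y/27}$. If $\frac23<y<1$, we take $\omega=1/(1-y)$ and the tangent to $F$ at $\omega$. This gives $1-y^2-2y(1-y)=(1-y)^2$.
\end{proof}

\section{Comparison surfaces and proof of the theorems}
\label{sec:6}

As in doubling constructions for minimal surfaces (see e.g. \cite{Kapouleas}), we glue catenoids into the graph of a Green function. We only need approximate solutions.

Let $\mathsf s:\R^2\to S^2$ be the inverse stereographic projection, with conformal factor $\lambda=2/(1+|x|^2)$, and put
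\begin{equation*}
 \Psi(x,z):=(1+\lambda(x)z)\,\mathsf s(x).
\end{equation*}
Along $\{z=0\}$ the pulled back metric is $\lambda^2$ times the Euclidean one. Consider a surface near $\{z=0\}$ over a compact subset of $\R^2$, with Euclidean data $\nu$, $A$, $\Hs_{eu}$. Its image under $\Psi$ has mean curvature
\begin{equation}
\label{eq:6_1}
 \Hs=\lambda^{-1}\Hs_{eu}+\Gamma(x,\nu)+O\big(|z|(1+|A|)\big),
\end{equation}
where $\Gamma$ is smooth. The plane $\{z=0\}$ shows that $\Gamma(x,\pm e_3)=\pm2$.

\smallskip
\emph{Inserting a neck.}
Suppose that near a point, at distance $\varrho$ from it, a function has the form $u=\varepsilon\log(2\varrho/\varepsilon)+q$ with $|D^iq|\le C\varrho^{2-i}$ for $i=0,1,2$. We replace $u$ by $\varepsilon\operatorname{arcosh}(\varrho/\varepsilon)$ for $\varepsilon\le\varrho\le\varepsilon^{2/3}$, interpolate with a cut-off function for $\varepsilon^{2/3}\le\varrho\le2\varepsilon^{2/3}$, and put $u:=0$ in the hole $\varrho<\varepsilon$. The graphs $z=\pm u$ over $\varrho\ge\varepsilon$ then join smoothly along a catenoid.

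On the interpolation annulus the two functions differ by $O(\varrho^2+\varepsilon^3\varrho^{-2})$, with bounded second derivatives. For $\varrho\ge\varepsilon^{2/3}$ the nonlinear terms of $\Hs_{eu}$ are $O(|\nabla u|^2|D^2u|)=o(1)$. So $\Hs_{eu}$ stays bounded. The modified piece has area $O(\varepsilon^{4/3})$ and bounded $\int|A|^2$.

\smallskip
\emph{Free necks.}
Let two planes $z=z_0\pm d$ over a disc and $N$ points $p_i$ in it be given. Define $\varepsilon$ by $\varepsilon\log(2/\varepsilon)=d$. We apply the above to $u=d+\varepsilon\sum_i\zeta_i\log|x-p_i|$, where the $\zeta_i$ are fixed cut-off functions with small disjoint supports around the $p_i$. This joins the planes by $N$ necks. If $N$ is fixed and $d,z_0\to0$, then by \eqref{eq:6_1} the resulting change in area and Helfrich energy of the image tends to zero.

\smallskip
\emph{Lattices of necks.}
Fix $s\in[0,1)$, $b>0$ and a small $\eta>0$. We choose disjoint closed squares $Q_1,\dots,Q_J\subset\R^2$ and numbers $\lambda_i$ with
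\begin{equation*}
 |\lambda/\lambda_i-1|\le\eta\mbox{ on }Q_i,\qquad\sum\lambda_i^2|Q_i|=4\pi s,
\end{equation*}
and a closed disc $Q_0$ disjoint from them. Let $f\ge0$ be such that $\lambda f$ is smooth on $S^2$, $f=1/\lambda_i$ on $Q_i$, and $f$ is constant on $Q_0$.

\begin{lemma}
\label{6_1}
For small $t>0$ there is a function $u_t\ge0$, equal to $tf$ outside $Q_1,\dots,Q_J$, such that over these squares $\{z=\pm u_t\}$ is a smooth surface with
\begin{equation*}
 N_t=(1+o(1))\,sb\,|\log t|/t
\end{equation*}
necks, and
\begin{equation}
\label{eq:6_2}
 u_t\le tf+o(t),\qquad\int\lambda^3|u_t-tf|\,dx\le Cs\,t/|\log t|
\end{equation}
with a universal constant $C$. We orient this surface by the outer normal of $\{|z|<u_t\}$. Then the image under $\Psi$ of the part over $Q_i$ converges to two copies of $\mathsf s(Q_i)$, and its mean curvature converges in $L^2$ to $\pm2+b\lambda_i/\lambda$ on the outer and inner copy respectively. The same holds after a vertical translation by $O(t)$.
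\end{lemma}
\begin{proof}
Let $\mathcal G$ be the $\Z^2$-periodic function with $\Delta\mathcal G=2\pi(\sum_{p\in\Z^2}\delta_p-1)$ and $\mathcal G(x)=\log|x|+O(|x|^2)$ near $0$. There is no linear term, because $\mathcal G$ is even. For each $i$ we define small numbers $\varepsilon,\ell$ by
\begin{equation*}
 2\pi\varepsilon/\ell^2=b\lambda_i,\qquad\varepsilon\log(2\ell/\varepsilon)=t/\lambda_i .
\end{equation*}
Then $\varepsilon=(2+o(1))\,t/(\lambda_i|\log t|)$. On $Q_i$ we put $u:=t/\lambda_i+\varepsilon\zeta\,\mathcal G(x/\ell)$. Here $\zeta\in C_c^\infty(Q_i)$ equals $1$ outside a boundary layer of width $O(\ell)$, is constant in the $\ell/4$-neighbourhood of each point of $\ell\Z^2$, with value $0$ or $1$, and satisfies $|D^l\zeta|\le C\ell^{-l}$.

Near each of the $(1+o(1))|Q_i|/\ell^2$ lattice points with $\zeta=1$ we have $u=\varepsilon\log(2\varrho/\varepsilon)+O(\varrho^2)$, and we insert a neck. This defines $u_t$, and summing over $i$ gives $N_t$. Since $\mathcal G$ is integrable and bounded above, \eqref{eq:6_2} follows.

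The mean curvature $\Hs_{eu}$ is bounded. Outside the necks and the boundary layer, whose area tends to zero, it equals $-\Delta u+o(1)=b\lambda_i+o(1)$, and $\nabla u\to0$. Finally $\int z^2|A|^2\le Ct^2(1+N_t)\to0$. So the claim follows from \eqref{eq:6_1}.
\end{proof}

Below we also use a function $f_1\ge0$ in $C_c^\infty(\R^2\setminus(Q_0\cup\dots\cup Q_J))$ with $2\int\lambda^3f_1\,dx=1$ to correct the volume.

\begin{proof}[Proof of Theorem \ref{1_1}]
Since $\Phi$ is continuous on $[0,\infty]$, it suffices to consider sequences $v_k\to0$ and $g_k$ with $y(g_k,v_k)\to y$. We first show
\begin{equation}
\label{eq:6_3}
 \limsup_{k\to\infty}E_{g_k}(v_k)\le32\pi+H_0^2a_0\Phi(y).
\end{equation}
By scaling we may assume $a_0=8\pi$. Let $s\in(0,1)$ and $b>0$ satisfy $s^2b<H_0y$. We choose $f$ with $f=0$ on $Q_0$ and $2\int\lambda^3f\,dx\le8\pi s(1+C\eta)$, and we define $t$ by $2t\int\lambda^3f\,dx=(1-\eta)v_k$. For small $\eta$ and large $k$
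\begin{equation*}
 N_t\le(1+C\eta)\,8\pi s^2b\,|\log v_k|/v_k<g_k .
\end{equation*}
If $y=0$, we take $s=0$, $f=0$ and $N_t=0$ instead.

Choose $f_0\ge0$ with $\lambda f_0$ smooth on $S^2$, such that $f_0=1$ on $Q_0$, $f_0=0$ on the squares and $\lambda(f+f_0)>0$ on $S^2$. For $\vartheta\in[0,2]$ we consider
\begin{equation*}
 u:=u_t+d\,f_0+\vartheta v_kf_1
\end{equation*}
and insert $g_k+1-N_t$ free necks over $Q_0$. Here $d>0$ is so small, depending on $k$, that its effect on area and energy is $o(1)$ and its effect on the volume is $o(v_k)$.

The closure of $\Psi(\{z=\pm u\})$ consists of two spheres joined by $g_k+1$ necks. So it is a smooth connected embedded surface of genus $g_k$. Its area is $8\pi+o(1)$. Its volume is $(1-\eta+\vartheta+o(1))v_k$, or $(\vartheta+o(1))v_k$ if $s=0$. By continuity we find a $\vartheta$ with $Vol/Area^{3/2}=v_k/(8\pi)^{3/2}$, and a dilation by $1+o(1)$ makes the surface admissible.

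We have $(2+x)^2+(-2+x)^2=8+2x^2$. So by Lemma \ref{6_1} the energies converge to
\begin{equation*}
 32\pi+8\pi\big(s(b-H_0)^2+(1-s)H_0^2\big)+O(\eta).
\end{equation*}
Let $\eta\to0$. For $0<y\le\frac23$ we then let $(s,b)\to(\sqrt{3y/2},\frac23H_0)$, and for $y>\frac23$ we let $(s,b)\to(1,H_0\min\{y,1\})$. This proves \eqref{eq:6_3}.

Now let $\Sigma_k$ be almost minimising. By \eqref{eq:6_3} the energies are bounded, so Lemma \ref{2_1} applies to every subsequence. Then \eqref{eq:5_11} and \eqref{eq:2_4} show that \eqref{eq:6_3} is sharp and that every limit satisfies $\int|H|^2d\mu=32\pi$. Hence every limit is a double sphere of radius $\sqrt{a_0/8\pi}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{1_2}]
For $H_0>0$ this follows from Theorem \ref{1_1}. For $H_0\le0$ the lower bound is \eqref{eq:5_12}. For the upper bound we fix $m\in\N$, with $m=1$ if $H_0=0$, and scale to $a_0=8\pi m$. We choose $f$ with $\lambda f>0$ on $S^2$, and $b=|H_0|$ if $m>1$.

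From the shell $\{0<z<3mtf+\vartheta vf_1\}$ we remove the $m-1$ perforated cavities
\begin{equation*}
 \{|z-3itf|\le u_t,\ u_t>0\},\qquad i=1,\dots,m-1 .
\end{equation*}
By \eqref{eq:6_2} they are disjoint and lie in the interior of the shell. Over $Q_0$ the remaining set consists of $m$ horizontal slabs, and we pierce each of them by one free neck. The boundary of the image under $\Psi$ is a connected embedded surface of area $8\pi m+o(1)$. We take for $t$ a small multiple of $v$ and correct volume and area by $\vartheta\in[0,4]$ and a dilation, as before.

The cavities carry the orientation opposite to that of Lemma \ref{6_1}. So over the squares their mean curvature tends to $\mp2+H_0+O(\eta)$, and the energies converge to
\begin{equation*}
 32\pi m+8\pi H_0^2+8\pi(m-1)(1-s)H_0^2+O(\eta).
\end{equation*}
We let $\eta\to0$ and $s\to1$, and note that $8\pi H_0^2=H_0^2a_0/m$.
\end{proof}

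\begin{proof}[Proof of Theorem \ref{1_3}]
The estimate \eqref{eq:1_4} is Lemma \ref{3_2}. By \eqref{eq:2_1} it implies the lower-semicontinuity for $\kappa=0$.

For the optimality let $s>0$ and $\lambda f>0$ on $S^2$. We take the surface $\Psi(\{z=\pm u_t\})$ together with the two spheres $\Psi(\{z=\pm tf\})$, the latter oriented by the inner normal of the shell between them. For $t\to0$ these immersions converge to the unit sphere with $\theta_+=\theta_-=2$. This limit has $\chi=0$ and $\int\Hs\,dV=0$. The winding numbers vanish except between $\pm u_t$ and $\pm tf$. So Lemma \ref{6_1} gives
\begin{equation*}
 \kappa\le Cs^2b,\qquad\int\Hs\,dV_t\to8\pi sb(1+O(\eta)),\qquad W_0(V_t)\to64\pi+8\pi sb^2(1+O(\eta)).
\end{equation*}
For $b=s^{-1/2}$ and $s\to0$ the bound $\Lambda$ is uniform and $\kappa\le Cs^{3/2}$, while the left hand side of \eqref{eq:1_4} is of order $s^{1/2}$. So the exponent cannot be improved.

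For $b=H_0>0$ we get $W_{H_0}(V_t)-W_{H_0}(V)\to-8\pi sH_0^2(1+O(\eta))<0$, and $\kappa$ is arbitrarily small with $s$. For $H_0<0$ we reverse the orientation.
\end{proof}

\begin{remark}
The critical genus is of order $|\log v|/v$ in Theorem \ref{1_1}, but of order $1/\|\chi_k-\chi\|_{L^1}$ in Theorem \ref{1_3}. The logarithm comes from the growth of the catenoid. In the last example the two additional spheres cancel it.
\end{remark}

\appendix
\section{Auxiliary Results}
\label{sec:A}

The first theorem collects consequences of Simon's monotonicity formula.

\begin{theorem}[See \cite{Simon}, \cite{KS} Appendix A, and \cite{LS}]
\label{A_1}
There are universal constants $c,C,\varepsilon_0>0$ with the following properties. Let $\mu\neq0$ be an integral $2$-varifold in $\R^3$ with compact support and $H\in L^2(\mu)$.
\begin{enumerate}
 \item $\mu(B_r(x))\le Cr^2\int|H|^2d\mu$ for all $x$ and $r$.
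 \item If $x\in\spt\mu$ and $\int_{B_r(x)}|H|^2d\mu\le\varepsilon_0$, then $\mu(B_r(x))\ge cr^2$.
 \item The density satisfies $16\pi\,\Theta^2(\mu,x)\le\int|H|^2d\mu$ for all $x$. If $\int|H|^2d\mu=16\pi$, then $\mu$ is a round sphere of multiplicity one.
\end{enumerate}
\end{theorem}

\begin{theorem}[See \cite{Menne}, Theorems 1 and 2]
\label{A_2}
Let $\mu$ be an integral $2$-varifold in $\R^3$ with $H\in L^2_{loc}(\mu)$. Then $\mu$-almost all of $\R^3$ is covered by countably many $C^2$-surfaces, on each of which $H$ agrees $\mu$-almost everywhere with the classical mean curvature vector. Moreover, for $\mu$-almost every $a$ there is a linear map $\mathsf D$ on the tangent plane with
\begin{equation*}
 \int_{B_r(a)}\big|P(x)-P(a)-\mathsf D\big(P(a)(x-a)\big)\big|^2d\mu(x)=o(r^4).
\end{equation*}
\end{theorem}

The next result is Allard's strong constancy lemma.

\begin{theorem}[See \cite{Allard}, and \cite{DDG} Lemma 3.2]
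\label{A_3}
Let $\mu_k$ be rectifiable $2$-varifolds, supported in a fixed compact subset of $\R^3$, with bounded mass and bounded total first variation. Assume $\int|P-\Pi|\,d\mu_k\to0$. Then a subsequence of the image measures $\Pi_\sharp\mu_k$ converges in total variation to a measure with a density in $L^1(\R^2)$.
\end{theorem}

\begin{theorem}[See \cite{Mather}]
\label{A_4}
Let $\Sigma\subset\R^3$ be a closed smooth embedded surface. For almost every $e\in S^2$ the projection of $\Sigma$ along $e$ is generic in the following sense. Its critical values form finitely many smooth arcs and finitely many points. Above each point of these arcs there is exactly one critical point, and it is a fold.
\end{theorem}

\end{document}
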